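\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}

\title{Efficient unbiased estimation of linear Poisson intensities in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the coefficients of a Poisson intensity that is a linear combination of known functions. We construct an exactly unbiased estimator whose covariance matrix is at most the Cram\'er--Rao bound computed after the true intensity has been raised by nine standard errors. This holds for every basis and every coefficient vector. It requires no bound on the intensity and no minimum number of events, and it contains no logarithm or dimension factor. If $h$ is the largest leverage of an event, a two-pass version is within a factor $1+O(h)$ of the Cram\'er--Rao bound in all directions. We show that no estimator, biased or not, can improve the order of this remainder in general. The results extend to known backgrounds, to quadratic constraints, and to independent samples from any linear family of densities.
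\end{abstract}

\section{Introduction}

Many instruments report only a list of events, from which we must infer the strengths of the sources that produced them. We model the events $\tau_1,\ldots,\tau_M$ as a Poisson process on a $\sigma$-finite measure space $(\T,dt)$ with intensity
\begin{equation}\label{eq:model}
R_{\bar x}(t)=g(t)+\bar x^T\gamma(t)\ge0 .
\end{equation}
The functions $g$ and $\gamma=[\gamma_1,\ldots,\gamma_N]^T$ are known and integrable, the $\gamma_n$ are linearly independent, and $\bar x\in\mathbb R^N$ is to be estimated. Both $\gamma$ and $\bar x$ may have entries of either sign. We discard the uninformative points where $\gamma(t)=0$, and write $R=R_{\bar x}$ and $\bar M=\int R$. Binned counts correspond to a finite set $\T$.

The natural benchmark is the Cram\'er--Rao bound $\I^{-1}$, where $\I=\int\gamma\gamma^T/R$ is the Fisher information. Classical theory attains this bound when the model is fixed and the exposure tends to infinity. Applications are often far from that limit:
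\begin{itemize}
\item \textbf{Photon-limited imaging:} The number of pixels is comparable to the number of photons, and the intensity nearly vanishes over much of the detector.
\item \textbf{Template fits:} The yields of known components are estimated from a mixed sample. A weak component may be measured mostly in a region containing very few events.
\item \textbf{Quantum state tomography:} Outcome probabilities are linear in the state, and the best way to weight the outcomes depends on that unknown state.
\end{itemize}
In such problems we would like to know how much of the accuracy promised by $\I^{-1}$ is available from the data at hand.

\subsection{Main contribution}

Theorem~\ref{thm:main} gives an estimator $\widehat x$, with no tuning parameters, such that $\E\widehat x=\bar x$ and
\[
\Cov(\widehat x)\preceq\Sigma,\qquad\text{where}\qquad
\Sigma^{-1}=\int_\T\frac{\gamma(t)\gamma(t)^T}{R(t)+9\sqrt{\gamma(t)^T\Sigma\gamma(t)}}\,dt .
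\]
Here $g=0$; a known background costs a factor arbitrarily close to one. The square root is the standard error of the fitted intensity under covariance $\Sigma$, and without it the right side would be the Fisher information. Nothing is assumed beyond \eqref{eq:model}. Because this is a matrix inequality, one estimator serves every coefficient, every contrast and every quadratic loss.

The gap between $\Sigma$ and $\I^{-1}$ is controlled by the leverage
\begin{equation}\label{eq:h}
h=h(\bar x)=\sup_{t\in\T}\frac{\gamma(t)^T\I^{-1}\gamma(t)}{R(t)^2},
\end{equation}
which we take to be infinite if $R$ vanishes somewhere or $\I$ is not finite. Theorem~\ref{thm:two} achieves covariance $(1+Ch)\I^{-1}$, and Theorem~\ref{thm:lower} shows that a factor $1+ch$ cannot be avoided. Thus the worst-case loss of efficiency is $1+\Theta(h)$ for every $h>0$, however many coefficients there are. Throughout, $c$ and $C$ without subscripts denote positive absolute constants.

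\subsection{Related work}

Our starting point is the paper of Moore and Davenport \cite{md}. They bound the $\ell_2$ error of the maximum likelihood estimate (MLE) for \eqref{eq:model} in terms of the extreme values of $R$ and the Gram matrix of $\gamma$, and they ask how close such bounds are to the Cram\'er--Rao bound. Sparse versions of the problem are treated in \cite{hansen,jiang,rohban}, where the aim is the order of the error rather than efficiency.

Unbiased estimators that are optimal at one prescribed parameter value are classical \cite{barankin}; see \cite{boes} for unbiased estimation of mixing proportions. The weights $f_W$ below are known as custom orthogonal weights in particle physics \cite{cows} and as dual frames in quantum tomography \cite{innocenti}. Their optimal choice involves the unknown intensity. Learning it recursively is also an old idea, with an asymptotic theory in fixed dimension \cite{titterington,amari}.

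Finite-sample likelihood theory \cite{andresen,ostrovskii,spokoiny} imposes sample size conditions, or has remainders, that grow with the dimension or effective dimension. Closest in spirit to our bound are the results for location families in \cite{glpv,glp}, which replace the Fisher information by that of a smoothed distribution. For mixtures of arbitrary known densities, Compton et al.\ \cite{compton} obtain the optimal Hellinger and Kullback--Leibler rates without boundedness assumptions. Those losses do not give the variance of an individual coefficient. We know of no earlier bound like Theorem~\ref{thm:main}.

Our construction borrows Lewis weights and their contraction property \cite{lewis,cohenpeng}, the potential method of online learning \cite{cbl}, and linearly increasing weights as a way to remove a logarithm \cite{lsb}.

\subsection{Organization of the paper}

Section~\ref{sec:rec} describes the estimator and its guarantees. Section~\ref{sec:opt} gives the lower bound, and Section~\ref{sec:conc} lists what remains open. Proofs are in the Appendix.

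\section{Recovery guarantees}\label{sec:rec}

\subsection{Sequentially weighted estimation}

We take $g=0$ except where Corollary~\ref{cor:offset} is involved, and write $\|v\|_B=\sqrt{v^TBv}$. Call a function $W$ \emph{admissible} if it is integrable and $W(t)/\|\gamma(t)\|_2$ is bounded below by a positive number. For such $W$ define
\begin{equation}\label{eq:V}
V(W)=\Big(\int\frac{\gamma\gamma^T}{W}\Big)^{-1},\qquad f_W(t)=\frac{V(W)\gamma(t)}{W(t)} .
\end{equation}
Then $f_W$ is bounded and $\int f_W\gamma^T=I_N$. Expanding the square shows that every bounded $f$ with $\int f\gamma^T=I_N$ satisfies
\begin{equation}\label{eq:gm}
\int ff^TW=V(W)+\int(f-f_W)(f-f_W)^TW .
\end{equation}
Hence $\sum_m f_W(\tau_m)$ is unbiased for any fixed $W$, and the unavailable choice $W=R$ would give covariance $\I^{-1}$.

We learn $W$ one event at a time. Start from an admissible $W_0$, depending only on the basis, with
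\begin{equation}\label{eq:init}
\sqrt2\,\|\gamma(t)\|_{V(W_0)}\le W_0(t)\le2\|\gamma(t)\|_{V(W_0)} .
\end{equation}
Such a function is constructed in Section~\ref{sec:comp}. Put the events in uniformly random order, and write $V_k=V(W_k)$ and $f_k=f_{W_{k-1}}$. For $k=1,\ldots,M$ set
\begin{equation}\label{eq:update}
\Delta_k(t)=a_k\,\gamma(t)^Tf_k(\tau_k),\qquad
W_k=\max\Big\{\frac{W_{k-1}^2}{W_{k-1}-\Delta_k},\ 2\sqrt{a_{k+1}}\,\|\gamma\|_{V_{k-1}}\Big\},
\end{equation}
where $a_k=1$ unless stated otherwise. The outputs are
\begin{equation}\label{eq:out}
\widehat x=\sum_{k=1}^Mf_k(\tau_k),\qquad S=\sum_{k=1}^Mf_k(\tau_k)f_k(\tau_k)^T .
\end{equation}
The first entry of the maximum equals $W_{k-1}+\Delta_k+\Delta_k^2/(W_{k-1}-\Delta_k)$. Thus $W_k$ is a running estimate of the intensity with a small upward correction. The second entry limits the influence of the next event.

\subsection{Parameter estimation error bound}

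For $\mu>0$, let $\Sigma_\mu$ be the positive definite solution of
\begin{equation}\label{eq:fix}
\Sigma_\mu=V\big(R+\mu\|\gamma\|_{\Sigma_\mu}\big).
\end{equation}
Lemma~\ref{lem:V} shows that it exists and is unique, even when $R$ vanishes.

\begin{theorem}\label{thm:main}
For every basis and every $\bar x$ with $R_{\bar x}\ge0$,
\[
\E\widehat x=\bar x\qquad\text{and}\qquad\Cov(\widehat x)=\E S\preceq\Sigma_9 .
\]
\end{theorem}

A conventional proof would show that the weights are accurate at all points simultaneously, at a cost that grows with $N$. We never need this. The update is designed so that $V_k$ grows, on average, by at least the second moment of the $k$th term of \eqref{eq:out}. This gives $\Cov(\widehat x)\preceq\E V(W_M)$. The map $V$ is concave, so it suffices to bound $\E W_M(t)$ for one $t$ at a time, which is a scalar martingale problem.

The bound can be made explicit in several ways. Let $\Gamma=\int\gamma\gamma^T$ and $\kappa=\sup_t\gamma(t)^T\Gamma^{-1}\gamma(t)$ when these are finite.

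\begin{corollary}\label{cor:explicit}
For every $\mu>0$:
\begin{itemize}
\item[(a)] If $h<\infty$, then $\Sigma_\mu\preceq(1+\mu\sqrt h)^2\,\I^{-1}$.
\item[(b)] If $R\le R_{\max}$, then $\Sigma_\mu\preceq(\sqrt{R_{\max}}+\mu\sqrt\kappa)^2\,\Gamma^{-1}$.
\item[(c)] If all $\gamma_n\ge0$, then $\Sigma_\mu\preceq V(R_{\bar x+\mu s})$, where $s_n=\sqrt{(\Sigma_\mu)_{nn}}$.
\item[(d)] For each $\epsilon>0$ there is $\rho\ge0$ with $\int\rho\le\mu^2N/\epsilon$ and $\Sigma_\mu\preceq(1+\epsilon)V(R+\rho)$.
\end{itemize}
\end{corollary}

Part (c) is the Cram\'er--Rao bound at a point a few standard errors from $\bar x$ in each coordinate. Part (d) says that not knowing the optimal weights costs no more than a factor $1+\epsilon$ and $O(1/\epsilon)$ dark counts per coefficient.

\subsection{Improving the guarantee via a second pass}

The remainder $\sqrt h$ in Corollary~\ref{cor:explicit}(a) can be reduced to $h$. Run \eqref{eq:update} with $a_k=k$, obtaining $f_k$. Run it again from $W_0$ on the events in reverse order, obtaining $f_k'$. Set
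\[
\check x=\frac1{M+1}\sum_{k=1}^Mk\,\big(f_k(\tau_k)+f'_k(\tau_{M+1-k})\big).
\]

\begin{theorem}\label{thm:two}
The estimator $\check x$ is unbiased, and whenever $h<\infty$,
\[
\Cov(\check x)\preceq(1+Ch)\,\I^{-1}.
\]
\end{theorem}

\subsection{Estimation under a quadratic constraint}

When the basis is badly conditioned, some bias is desirable. Suppose that $\bar x^T\Lambda\bar x\le1$ for a known $\Lambda\succeq0$. We keep the one-pass algorithm, but in \eqref{eq:V} and \eqref{eq:init}--\eqref{eq:fix} we use
\begin{equation}\label{eq:ridge}
V(W)=\Big(\Lambda+\int\frac{\gamma\gamma^T}{W}\Big)^{-1}.
\end{equation}
If $\Lambda\succ0$, the $\gamma_n$ need not be linearly independent.

\begin{theorem}\label{thm:ridge}
If $\bar x^T\Lambda\bar x\le1$, then with \eqref{eq:ridge} we have $\E(\widehat x-\bar x)(\widehat x-\bar x)^T\preceq9\,\Sigma_{15}$.
\end{theorem}

For comparison, ridge regression weighted by the true intensity guarantees $(\Lambda+\I)^{-1}=V(R)$. Unlike the previous results, Theorem~\ref{thm:ridge} gives up a constant factor.

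\subsection{Guarantees for known backgrounds and fixed sample sizes}

To handle $g\ne0$ we add simulated events, as was done for another purpose in \cite{md}. Adjoin to $\T$ a point $*$ of unit mass and place a $\mathrm{Poisson}(K)$ number of events there. Use the extended basis $\widetilde\gamma=(g,\gamma)$ on $\T$ and $\widetilde\gamma(*)=(K,0)$, whose true coefficients are $(1,\bar x)$. Let $\widehat x$ be the last $N$ coordinates of the resulting estimate.

\begin{corollary}\label{cor:offset}
If $K\ge162$, then $\E\widehat x=\bar x$ and $\Cov(\widehat x)\preceq(1+\|g\|_1/\sqrt K)^2\,\Sigma_9$, where $\Sigma_9$ is defined by \eqref{eq:fix} from the original basis $\gamma$ and $R=g+\bar x^T\gamma$.
\end{corollary}

The proofs also cover $n$ independent samples from a density $p=u^T\gamma$, such as a mixture of known densities. Put $\bar x=nu$ and $R=np$. Then $\widehat x$ and $\check x$ are unbiased, with
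\begin{equation}\label{eq:iid}
\Cov(\widehat x)\preceq\Sigma_9-nuu^T,\qquad\Cov(\check x)\preceq(1+Ch)\I^{-1}-nuu^T .
\end{equation}
The Cram\'er--Rao bound in this model is $\I^{-1}-nuu^T$.

\subsection{Practical considerations}

\subsubsection{Computation}\label{sec:comp}

Solving \eqref{eq:fix} with $R=0$ and $\mu=1.7$, and taking $W_0=\mu\|\gamma\|_{\Sigma_\mu}$, gives \eqref{eq:init}. This is a multiple of the $\ell_1$ Lewis density of the basis. Fixed-point iteration converges geometrically and \eqref{eq:init} leaves slack, so finitely many iterations suffice. Each event then requires one evaluation of \eqref{eq:V}, which takes $O(M_0N^2)$ operations when there are $M_0\ge N$ bins. Averaging over several orderings preserves unbiasedness and the covariance bounds.

\subsubsection{Error bars and sample complexity}

The matrix $S$ gives confidence intervals whose accuracy does not depend on $N$.

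\begin{corollary}\label{cor:clt}
Let $\Phi$ be the standard normal distribution function. For the estimator of Theorem~\ref{thm:main} and every $z\ne0$,
\[
\sup_y\Big|\mathbb P\big(z^T(\widehat x-\bar x)\le y\sqrt{z^TSz}\big)-\Phi(y)\Big|\le Ch^{1/6}.
\]
\end{corollary}

We always have $h\ge N/\bar M$, since $\int\gamma^T\I^{-1}\gamma/R=N$. If $R_{\min}\le R\le R_{\max}$, then $h\le\kappa R_{\max}/R_{\min}^2$. For trigonometric polynomials on an interval, $\kappa=N/|\T|$, so with bounded dynamic range $h$ is of order $N/\bar M$. Efficient estimation and valid intervals for every contrast then need only $\bar M/N\to\infty$, at any speed.

\subsection{Comparison to existing results}

Let $\sigma(\Gamma)$ be the least eigenvalue of $\Gamma$. Corollary~2 of \cite{md} bounds the error of a noise-augmented MLE by $C\sqrt{\zeta R_{\max}\Tr\Gamma}/\sigma(\Gamma)$ with probability $1-(2N+1)e^{-\zeta}$, under a condition that implies $R_{\max}>2\zeta\kappa$.

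To obtain a statement of this form, let $\zeta\ge1$ and thin the events into $k=\lceil4\zeta\rceil$ independent processes. By scaling in \eqref{eq:fix}, each gives an estimate of $\bar x$ with mean squared error at most $r^2=k\Tr\Sigma_{9\sqrt k}$. By Markov's and Hoeffding's inequalities, more than half of these lie within $3r$ of $\bar x$, except with probability $e^{-\zeta}$. Choose the estimate at the center of the smallest ball that contains a majority of them. Its error is at most $9r$, which by Corollary~\ref{cor:explicit}(b) is at most $C\sqrt{\zeta R_{\max}\Tr\Gamma^{-1}}$ under the same condition. Since $\Tr\Gamma^{-1}\le\Tr\Gamma/\sigma(\Gamma)^2$, this is at least as strong as the bound in \cite{md}. It is also the weakest use of Theorem~\ref{thm:main}, since it discards the variation of $R$ over $\T$.

The theorem also controls the Hellinger error. With $e=\|\gamma\|_{\Sigma_9}$,
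\[
\E\int\big(\sqrt{(R_{\widehat x})_+}-\sqrt R\big)^2\le\int\min\{e,e^2/R\}\le10\int\frac{e^2}{R+9e}=10N .
\]
This recovers in expectation the rate obtained for mixtures in \cite{compton} by a tournament of tests.

\section{Optimality}\label{sec:opt}

\subsection{Example: paired detectors}\label{sec:pairs}

Take $L$ pairs of bins, where pair $\ell$ has means $b_\ell+\omega$ and $b_\ell-\omega$, and let $x=(\omega,b_1,\ldots,b_L)$. Eliminating the $b_\ell$ from the Fisher information gives
\begin{equation}\label{eq:pairs}
(\I^{-1})_{11}=\Big(\sum_{\ell=1}^L2/b_\ell\Big)^{-1},
\end{equation}
whereas unweighted least squares has variance $\sum_\ell b_\ell/(2L^2)$. Their ratio is that of the harmonic and arithmetic means of the $b_\ell$, so the gain from learning the weights is unbounded. On the other hand, each $b_\ell$ must be learned from its own pair of counts, and adding pairs does not help with this.

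\subsection{A lower bound for all estimators}

The difficulty in this example is enough to match Theorem~\ref{thm:two}.

\begin{theorem}\label{thm:lower}
For every $h_0>0$ there are a counting model and a set $\mathcal X$ of coefficient vectors with $h(x)\le h_0$ on $\mathcal X$, such that every estimator $\widetilde x$, biased or not, satisfies
\[
\sup_{x\in\mathcal X}\frac{\E_x(\widetilde x_1-x_1)^2}{(\I_x^{-1})_{11}}\ge1+ch_0 .
\]
\end{theorem}

The form of Theorem~\ref{thm:main} is therefore also necessary. Suppose that every model admitted an estimator with mean squared error matrix at most $A\Sigma_\mu$, for constants $A$ and $\mu$. Corollary~\ref{cor:explicit}(a) would give $A(1+\mu\sqrt{h_0})^2\ge1+ch_0$ for all $h_0$, and hence $A\mu^2\ge c$. The number of standard errors cannot be made arbitrarily small, even at the price of bias and a fixed constant factor.

\section{Conclusions}\label{sec:conc}

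In linear Poisson and mixture models, the Cram\'er--Rao bound is attainable at finite sample size up to a correction governed by leverage and not by dimension. We have not optimized the constants. Our results concern new estimators, so they do not settle the conjectures in \cite{md} about the MLE and its regularized versions. It would be valuable to have analogous guarantees under sparsity constraints, and for bases that depend on past events, as in Hawkes networks with feedback.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

We use four lemmas, which are proved in the subsections below. The first three hold for the more general map \eqref{eq:ridge}. The weights may be any sequence with $a_1=1$ and $a_k\le a_{k+1}\le2a_k$.

\begin{lemma}\label{lem:V}
Let $W$ and $W'$ be admissible.
\begin{itemize}
\item[(a)] If $W\le sW'$ with $s\ge1$, then $V(W)\preceq sV(W')$. When $\Lambda=0$ this holds for all $s>0$.
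\item[(b)] $V(W')-V(W)\succeq\int f_Wf_W^T\,W^2\,(1/W-1/W')$.
\item[(c)] If $W$ is random, $\E V(W)$ is finite and $\E W$ is admissible, then $\E V(W)\preceq V(\E W)$.
\item[(d)] The map $\Psi(B)=V(R+\mu\|\gamma\|_B)$ has a unique positive definite fixed point $\Sigma_\mu$. For $B\succ0$, $B\preceq\Psi(B)$ implies $B\preceq\Sigma_\mu$, and $\Psi(B)\preceq B$ implies $\Sigma_\mu\preceq B$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:step}
For every sequence of events, \eqref{eq:update} is well defined and
\begin{gather}
W_k\ge\sqrt{2a_{k+1}}\,\|\gamma\|_{V_k},\qquad|\Delta_k|\le\tfrac12W_{k-1},\qquad\tfrac23W_{k-1}\le W_k\le2W_{k-1},\label{eq:inv}\\
V_k-V_{k-1}\succeq\int f_k(t)f_k(t)^T\Delta_k(t)\,dt .\label{eq:pay}
\end{gather}
\end{lemma}

In particular, $(2/3)^kW_0\le W_k\le2^kW_0$, $V_k\preceq2^kV_0$ and $|z^Tf_k|\le\|z\|_{V_{k-1}}$. Since $M$ has all exponential moments, every expectation below is finite and Lemma~\ref{lem:V}(c) applies. Write $F_0=2\|\gamma\|_{V_0}$ and $F_k=2\sqrt{a_{k+1}}\|\gamma\|_{V_{k-1}}$ for $k\ge1$.

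\begin{lemma}\label{lem:path}
Fix $t$, $k$ and positive numbers $c_0,\ldots,c_k$. For every sequence of events there is $j\in\{0,\ldots,k\}$ such that, at $t$,
\[
W_k\le\max\{F_j,c_j\}+\sum_{i=j+1}^k\Big(\Delta_i+\frac{4\Delta_i^2}{c_i}\Big).
\]
\end{lemma}

Now let $\Lambda=0$. The case $\bar M=0$ is trivial, so put $u=\bar x/\bar M$ and $p=u^T\gamma$. We may take $\tau_1,\tau_2,\ldots$ to be independent with density $p$, and $M$ to be an independent $\mathrm{Poisson}(\bar M)$ variable. Let $\E_{k-1}$ denote expectation given $\tau_1,\ldots,\tau_{k-1}$. These determine $f_k$, and $\int f_k\gamma^T=I_N$, so
\begin{equation}\label{eq:mean}
\E_{k-1}f_k(\tau_k)=u,\qquad\E_{k-1}\Delta_k(t)=a_kp(t).
\end{equation}
Taking the conditional expectation of \eqref{eq:pay} gives
\[
\E_{k-1}V_k-V_{k-1}\succeq a_k\int f_kf_k^Tp=a_k\,\E_{k-1}f_k(\tau_k)f_k(\tau_k)^T .
\]
Thus $V_k$ is a submartingale in the semidefinite order, and
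\begin{equation}\label{eq:potential}
\E\sum_{j=1}^ka_jf_j(\tau_j)f_j(\tau_j)^T\preceq U_k,\qquad\text{where }U_k=\E V_k .
\end{equation}

\begin{lemma}\label{lem:mean}
Let $A_k=a_1+\cdots+a_k$ and $A_0=0$. Fix $t$, deterministic numbers $0<c_0\le\cdots\le c_k$, and numbers $q_j\ge9a_{j+1}\|\gamma(t)\|_{U_j}^2$, with $q_{-1}=0$. Then, at $t$,
\[
\E W_k\le A_kp+\max_{0\le j\le k}(2c_j-A_jp)+\sum_{j=0}^k\frac{q_j-q_{j-1}}{c_j}.
\]
\end{lemma}

Take $a_k=1$. By \eqref{eq:mean}, given $M=n$ the estimator has mean $nu$ and covariance $\E(S\mid M=n)-nuu^T$. Since $M$ has mean and variance $\bar M$, it follows that $\E\widehat x=\bar x$ and $\Cov(\widehat x)=\E S$. By \eqref{eq:potential}, $\E S\preceq U$, where $U=\E U_M=\E V(W_M)$.

Lemma~\ref{lem:mean} with all $c_j$ equal to $c_0$ gives
\[
\E W_n\le np+2c_0+9\|\gamma\|_{U_n}^2/c_0 .
\]
Average over $n$ according to the law of $M$, and choose $c_0=3\|\gamma(t)\|_U$. This gives $\E W_M\le R+9\|\gamma\|_U$. By Lemma~\ref{lem:V}(c) and (a),
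\[
U\preceq V(\E W_M)\preceq V(R+9\|\gamma\|_U).
\]
Lemma~\ref{lem:V}(d) now yields $U\preceq\Sigma_9$, which proves the theorem. Omitting the average over $n$ proves the first bound in \eqref{eq:iid}.

\subsection{Proof of Lemma~\ref{lem:V}}

Part (a) follows from the definition, because inversion reverses the semidefinite order. For (b) and (c) we use
\begin{equation}\label{eq:var}
z^TV(W)z=\max_v\Big\{2z^Tv-v^T\Lambda v-\int\frac{(v^T\gamma)^2}{W}\Big\},
\end{equation}
where the maximum is at $v=V(W)z$. Inserting this $v$ into the formula for $W'$, and noting that $v^T\gamma=Wz^Tf_W$, gives (b).

For (c), let $v=V(W)z$ be the random maximizer and let $\bar v=\E v$. The Cauchy--Schwarz inequality gives $\E[(v^T\gamma)^2/W]\ge(\bar v^T\gamma)^2/\E W$, and $\E v^T\Lambda v\ge\bar v^T\Lambda\bar v$. So the expectation of \eqref{eq:var} is at most the expression in braces evaluated at $(\bar v,\E W)$, which is at most $z^TV(\E W)z$.

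For (d), part (a) shows that $\Psi$ is monotone and that $\Psi(sB)\preceq\sqrt s\,\Psi(B)$ for $s\ge1$. Hence $\Psi$ contracts by the factor $1/2$ the complete metric
\[
d(B,B')=\min\{\log s:\ s^{-1}B'\preceq B\preceq sB'\}
\]
on positive definite matrices. Its iterates therefore converge to a unique fixed point. They increase if $B\preceq\Psi(B)$ and decrease if $\Psi(B)\preceq B$.

\subsection{Proof of Lemma~\ref{lem:step}}

The first inequality in \eqref{eq:inv} holds for $k=0$ by \eqref{eq:init}. Assume it for $k-1$. Applying it at both $t$ and $\tau_k$,
\[
|\Delta_k(t)|\le a_k\,\|\gamma(t)\|_{V_{k-1}}\frac{\|\gamma(\tau_k)\|_{V_{k-1}}}{W_{k-1}(\tau_k)}\le\tfrac12W_{k-1}(t).
\]
The first entry of the maximum in \eqref{eq:update} therefore lies between $\frac23W_{k-1}$ and $2W_{k-1}$. The second is at most $2\sqrt{2a_k}\|\gamma\|_{V_{k-1}}\le2W_{k-1}$. Hence $V_k\preceq2V_{k-1}$, and
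\[
W_k\ge2\sqrt{a_{k+1}}\|\gamma\|_{V_{k-1}}\ge\sqrt{2a_{k+1}}\|\gamma\|_{V_k},
\]
which completes the induction. Finally, \eqref{eq:update} gives $W_{k-1}^2(1/W_{k-1}-1/W_k)\ge\Delta_k$, so \eqref{eq:pay} follows from Lemma~\ref{lem:V}(b).

\subsection{Proof of Lemma~\ref{lem:path}}

Let $j\le k$ be the last index with $W_j\le\max\{F_j,c_j\}$. It exists because $W_0\le F_0$. For $j<i\le k$ we have $W_i>F_i$, so
\[
W_i=\frac{W_{i-1}^2}{W_{i-1}-\Delta_i}=W_{i-1}+\Delta_i+\frac{\Delta_i^2}{W_{i-1}-\Delta_i}.
\]
By \eqref{eq:inv}, $W_{i-1}-\Delta_i\ge W_{i-1}/2\ge W_i/4>c_i/4$. Summing over $i$ proves the lemma.

\subsection{Proof of Lemma~\ref{lem:mean}}

Chow's inequality \cite{chow} states that, for a nonnegative submartingale $Y_0,\ldots,Y_k$ and deterministic $0<d_0\le\cdots\le d_k$,
\[
\mathbb P\big(\max_jY_j/d_j\ge1\big)\le\sum_{j=0}^k\frac{\E Y_j-\E Y_{j-1}}{d_j},\qquad Y_{-1}=0 .
\]
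Taking $d_j=(c_j+y)^2$ and integrating over $y>0$ gives
\begin{equation}\label{eq:chow}
\E\max_j\big(\sqrt{Y_j}-c_j\big)_+\le\sum_{j=0}^k\frac{\E Y_j-\E Y_{j-1}}{c_j}.
\end{equation}

By \eqref{eq:mean}, $Z_j=\sum_{i\le j}(\Delta_i-a_ip)$ is a martingale with $Z_0=0$. In Lemma~\ref{lem:path}, write $\sum_{i>j}\Delta_i=(A_k-A_j)p+Z_k-Z_j$, and use $\max\{F_j,c_j\}=c_j+(F_j-c_j)_+$ and $-Z_j\le c_j+(|Z_j|-c_j)_+$. This gives
\[
W_k\le A_kp+Z_k+\max_j(2c_j-A_jp)+\max_j(F_j-c_j)_++\max_j(|Z_j|-c_j)_++\sum_{j=1}^k\frac{4\Delta_j^2}{c_j}.
\]
Both $F_j^2$ and $Z_j^2$ are submartingales, the former for the filtration delayed by one step. Also $\E Z_j^2-\E Z_{j-1}^2\le\E\Delta_j^2$. Applying \eqref{eq:chow} twice proves the claim with $q_j$ replaced by
\[
q_j^0=\E\Big(F_j^2+5\sum_{i\le j}\Delta_i^2\Big).
\]
By \eqref{eq:potential} and the monotonicity of $a_j$ and $U_j$, we have $q_j^0\le9a_{j+1}\|\gamma\|_{U_j}^2\le q_j$. Summation by parts shows that the sum in the lemma equals $q_k/c_k+\sum_{j<k}q_j(1/c_j-1/c_{j+1})$. This is nondecreasing in each $q_j$, which completes the proof.

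\section{Proof of Theorem~\ref{thm:two}}

Unbiasedness follows from \eqref{eq:mean}. Suppose $h<\infty$, so that $p$ is admissible. Let $P=V(p)=\I^{-1}/\bar M$ and $H=\bar Mh\ge1$, so that $\|\gamma\|_P^2\le Hp^2$. Here $A_k=k(k+1)/2$. Fix $n$, and let $\lambda$ be the least number such that
\[
U_k\preceq\lambda(k+1)(k+H)P\qquad(0\le k\le n).
\]
For $s>0$, apply Lemma~\ref{lem:mean} with
\[
q_j=9\lambda H(j+1)^2(j+H)p^2,\qquad c_j=s(j+1)(j+H)p .
\]
Since $(j+1)^2(j+H)-j^2(j-1+H)\le3(j+1)(j+H)$, we obtain $\E W_k\le m_k(s)p$, where
\[
m_k(s)=A_k+\max_{j\le k}\big\{2s(j+1)(j+H)-A_j\big\}+\frac{27\lambda H(k+1)}s .
\]
By Lemma~\ref{lem:V}, $U_k\preceq m_k(s)P$. We use this twice. First,
\[
m_k(s)\le(\tfrac12+2s+27\lambda/s)(k+1)(k+H),
\]
so $s=54$ gives $\lambda\le108.5+\lambda/2$, that is, $\lambda\le217$. Second, for $s=1/4$ the maximum equals $H(k+1)/2$. Hence
\begin{equation}\label{eq:Un}
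U_n\preceq\big(A_n+C_1H(n+1)\big)P,\qquad C_1=\tfrac12+108\cdot217 .
\end{equation}

Condition on $M=n$, and let $D=\sum_{k\le n}k\,(f_k-f_p)(\tau_k)$. Its terms are martingale differences. By \eqref{eq:gm} with $W=p$, followed by \eqref{eq:potential} and \eqref{eq:Un},
\[
\E DD^T\preceq n\sum_{k=1}^nk\Big(\E\int f_kf_k^Tp-P\Big)\preceq C_1Hn(n+1)P .
\]
The same holds for the corresponding sum $D'$ from the reversed pass. The two weights given to each event add up to $n+1$, so
\[
\check x=\sum_{k=1}^nf_p(\tau_k)+\frac{D+D'}{n+1}.
\]
Since $\int(f_k-f_p)(f_p-u)^Tp=0$, the sum $D$ is uncorrelated with the first term, and likewise $D'$. Using $(D+D')(D+D')^T\preceq2DD^T+2D'D'^T$, we get
\[
\Cov(\check x\mid M=n)\preceq n(P-uu^T)+4C_1HP .
\]
This is the second bound in \eqref{eq:iid}. Averaging over $M$ and adding $\Cov(Mu)=\bar Muu^T$ gives $\Cov(\check x)\preceq(\bar M+4C_1H)P=(1+4C_1h)\I^{-1}$.

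\section{Proof of Theorem~\ref{thm:ridge}}

Generate the random order by giving the events independent uniform time stamps $\theta\in[0,1]$. The stamped events form a Poisson process with intensity $R(t)\,dt\,d\theta$. Let $W^\theta$ be the weight function after time $\theta$, with $V^\theta=V(W^\theta)$ and $f^\theta=f_{W^\theta}$, and put $U=\E V_M$. Then
\[
\int f^\theta R=\bar x-\beta_\theta,\qquad\beta_\theta=V^\theta\Lambda\bar x .
\]
Since $V^\theta\Lambda V^\theta\preceq V^\theta$ and $\bar x^T\Lambda\bar x\le1$, we have $|z^T\beta_\theta|\le\|z\|_{V^\theta}$ for all $z$. In particular $|\gamma^T\beta_\theta|\le W^\theta/\sqrt2$, by \eqref{eq:inv}. Also $\int f^\theta(f^\theta)^TW^\theta\preceq V^\theta$. By \eqref{eq:pay}, the drift of $V^\theta$ is therefore at least
\[
\int f^\theta(f^\theta)^T(R-\gamma^T\beta_\theta)\succeq\int f^\theta(f^\theta)^TR-V^\theta/\sqrt2 .
\]
Thus $e^{\theta/\sqrt2}V^\theta$ is a submartingale with drift at least $\int f^\theta(f^\theta)^TR$. Its final mean is at most $U'=\frac94U$. Consequently $\E V^\theta\preceq U'$ and $\E S\preceq U'$.

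Let $X_\theta$ be the compensated sum of the terms $f_k(\tau_k)$ up to time $\theta$. It is a martingale with $\Cov(X_1)=\E S$, and $\widehat x-\bar x=X_1-\int_0^1\beta_\theta\,d\theta$. The triangle inequality in $L_2$ gives
\[
\E(\widehat x-\bar x)(\widehat x-\bar x)^T\preceq4U'=9U .
\]

It remains to bound $U$. Fix $t$, put $y=\|\gamma(t)\|_{U'}$, and apply Lemma~\ref{lem:path} with all $c_j=3y$. For every $j$,
\[
\sum_{i=j+1}^M\Delta_i\le R+\gamma^TX_1+\sup_\theta|\gamma^TX_\theta|+\int_0^1\|\gamma\|_{V^\theta}\,d\theta .
\]
Apply Doob's maximal inequality to the submartingales $4e^{\theta/\sqrt2}\|\gamma\|_{V^\theta}^2$ and $(\gamma^TX_\theta)^2$, and integrate as in \eqref{eq:chow}. This gives
\[
\E\big(\max_{j\le M}F_j-3y\big)_+\le\tfrac43y,\qquad\E\big(\sup_\theta|\gamma^TX_\theta|-3y\big)_+\le\tfrac13y .
\]
Moreover $\E\sum_i\Delta_i^2\le y^2$ and $\E\|\gamma\|_{V^\theta}\le y$. Adding these contributions,
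\[
\E W_M\le R+(3+\tfrac43)y+(3+\tfrac13)y+y+\tfrac43y=R+15\|\gamma\|_U .
\]
Lemma~\ref{lem:V} now gives $U\preceq\Sigma_{15}$.

\section{Proof of Theorem~\ref{thm:lower}}

We use the model of Section~\ref{sec:pairs}, an incidental parameter problem of the kind introduced in \cite{ns}. Let $b=2/h_0$, define $b'$ by $\sqrt{b'}=\sqrt b+\frac12$, and for $0<\alpha\le b/2$ set
\[
\mathcal X=\{|\omega|\le\alpha,\ b_\ell\in\{b,b'\}\text{ for all }\ell\}.
\]
In a counting model $\I\succeq\gamma(t)\gamma(t)^T/R(t)$ for each bin, so $\gamma(t)^T\I^{-1}\gamma(t)\le R(t)$. Hence $h(x)\le1/\min_tR_x(t)\le h_0$ on $\mathcal X$.

Draw the $b_\ell$ independently and uniformly from $\{b,b'\}$. Given $\omega$, the pairs of counts are then independent and identically distributed. Let $i(\omega)$ be the Fisher information of one pair, which is continuous near $0$ by dominated convergence. The van Trees inequality \cite{gill}, with prior density $\alpha^{-1}\cos^2(\pi\omega/2\alpha)$, bounds the Bayes risk of any estimator of $\omega$ from below by
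\[
\big(L\textstyle\sup_{|\omega|\le\alpha}i(\omega)+\pi^2/\alpha^2\big)^{-1}.
\]
By \eqref{eq:pairs} and the law of large numbers, $L$ times the prior mean of $(\I^{-1})_{11}$ tends to $1/i_*$, where $i_*=1/b+1/b'$. The supremum in the theorem is at least the ratio of the Bayes risk to this prior mean. Choosing $\alpha$ small and then $L$ large, it therefore suffices to show that
\begin{equation}\label{eq:goal}
i_*/i(0)\ge1+c/b .
\end{equation}

Let $y_\pm$ be the counts in pair $\ell$ and let $T=y_++y_-$. At $\omega=0$ the score is $(y_+-y_-)\E(1/b_\ell\mid T)$, and $\E((y_+-y_-)^2\mid T)=T$. Thus
\[
i(0)=\E\big[T\,\{\E(1/b_\ell\mid T)\}^2\big],\qquad i_*=\E[T/b_\ell^2].
\]
Let $r_m$ and $r'_m$ be the Poisson probabilities with means $2b$ and $2b'$. Then
\[
i_*-i(0)=\Big(\frac1b-\frac1{b'}\Big)^2\sum_m\frac m2\,\frac{r_mr'_m}{r_m+r'_m}
\ge\Big(\frac1b-\frac1{b'}\Big)^2\frac b2\sum_m\min\{r_m,r'_m\},
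\]
where we used $mr_m=2b\,r_{m-1}$ and $mr'_m\ge2b\,r'_{m-1}$. By the Cauchy--Schwarz inequality, the last sum is at least $\frac12(\sum_m\sqrt{r_mr'_m})^2=\frac12e^{-1/2}$. Since $i_*\le2/b$ and $1-b/b'\ge1/(1+2\sqrt b)$,
\[
\frac{i_*}{i(0)}\ge1+\frac1{14(1+2\sqrt b)^2}.
\]
This proves \eqref{eq:goal} when $b$ exceeds any fixed positive threshold.

For $b\le1$ we have $\frac14\le b'\le\frac94$, and $r_m/b\le e^{2b'}r'_m/b'$ for $m\ge1$. Therefore
\[
i(0)=\sum_m\frac{m\,(r_m/b+r'_m/b')^2}{2(r_m+r'_m)}\le\frac{(1+e^{2b'})^2}{b'}\le C .
\]
As $i_*\ge1/b$, this proves \eqref{eq:goal} for all sufficiently small $b$.

\section{Proofs of the corollaries}

\subsection{Proof of Corollary~\ref{cor:explicit}}

For (a), take $B=s\I^{-1}$ with $\sqrt s=1+\mu\sqrt h$. Then $R+\mu\|\gamma\|_B\le(1+\mu\sqrt{sh})R\le sR$. For (b), take $B=s\Gamma^{-1}$ with $\sqrt s=\sqrt{R_{\max}}+\mu\sqrt\kappa$. Then $R+\mu\|\gamma\|_B\le s$. In both cases $\Psi(B)\preceq B$, and Lemma~\ref{lem:V}(d) applies.

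Now put $e=\|\gamma\|_{\Sigma_\mu}$. Part (c) follows from the triangle inequality $e\le\sum_ns_n\gamma_n$. For (d), let $\rho=(\mu e-\epsilon R)_+/(1+\epsilon)$, so that $R+\mu e\le(1+\epsilon)(R+\rho)$. Where $\rho>0$ we have $R+\mu e<(1+\epsilon)\mu e/\epsilon$, and hence
\[
\rho\le\frac{\mu e}{1+\epsilon}\le\frac{\mu^2e^2}{\epsilon(R+\mu e)} .
\]
Finally, $\int e^2/(R+\mu e)=\Tr(\Sigma_\mu\Sigma_\mu^{-1})=N$.

\subsection{Proof of Corollary~\ref{cor:offset}}

Theorem~\ref{thm:main} bounds the covariance in the extended model by a matrix $\widetilde\Sigma$. Let $s^2$ be its first diagonal entry and $B$ its lower $N\times N$ block. The function $\widetilde W=\widetilde R+9\|\widetilde\gamma\|_{\widetilde\Sigma}$ equals $K(1+9s)$ at $*$, and is at most $R+9\|\gamma\|_B+9s|g|$ on $\T$.

In the original model let $f=f_W$ with $W=R+9\|\gamma\|_{\Sigma_9}$, so that $|z^Tf|\le\|z\|_{\Sigma_9}/9$. Define $\widetilde f=(0,f)$ on $\T$ and $\widetilde f(*)=(1,-\int fg)/K$. Then $\int\widetilde f\,\widetilde\gamma^T=I_{N+1}$, and \eqref{eq:gm} gives $\widetilde\Sigma\preceq\int\widetilde f\widetilde f^T\widetilde W$.

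The first diagonal entry reads $s^2\le(1+9s)/K$. Since $K\ge162$, this forces $s\le1/9$ and $s^2\le2/K$. Let $\lambda\ge1$ be least with $B\preceq\lambda\Sigma_9$, and put $y=\sqrt{2/K}\,\|g\|_1/9$. The lower block gives
\[
B\preceq\int ff^T\big(\sqrt\lambda\,W+9s|g|\big)+\frac2K\Big(\int fg\Big)\Big(\int fg\Big)^T\preceq(\sqrt\lambda+y+y^2)\Sigma_9 .
\]
Hence $\lambda\le\sqrt\lambda+y+y^2$, and so $\sqrt\lambda\le1+y$.

\subsection{Proof of Corollary~\ref{cor:clt}}

We may assume that $h^{1/6}\le1/2$ and $z^T\I^{-1}z=1$. Let $\xi=z^Tf_R$, so that $|\xi|\le\sqrt h$ and $\int\xi^2R=1$. Put $\eta_k=z^Tf_k(\tau_k)-\xi(\tau_k)$. Given $M$, these are martingale differences. By \eqref{eq:gm}, Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit}(a),
\[
\E\Big(\sum_k\eta_k\Big)^2=\E\sum_k\eta_k^2=z^T(\E S-\I^{-1})z\le C\sqrt h .
\]
The Poisson sum $G=\sum_k\xi(\tau_k)-z^T\bar x$ is centered with variance one. By the Berry--Esseen theorem and infinite divisibility, its distribution function is within $C\int|\xi|^3R\le C\sqrt h$ of $\Phi$.

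Next, $\sum_k\xi(\tau_k)^2$ has mean one and variance at most $h$, and
\[
\big|\sqrt{z^TSz}-1\big|\le\Big(\sum_k\eta_k^2\Big)^{1/2}+\Big|\sum_k\xi(\tau_k)^2-1\Big| .
\]
Let $\epsilon=h^{1/6}$. By Chebyshev's inequality, both $|z^T(\widehat x-\bar x)-G|$ and $|\sqrt{z^TSz}-1|$ are at most $\epsilon$, except with probability $C\sqrt h/\epsilon^2=C\epsilon$. The result follows because $|\Phi(y(1\pm\epsilon)\pm\epsilon)-\Phi(y)|\le C\epsilon$ uniformly in $y$.

\end{document}
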